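\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Fib}{\operatorname{Fib}}
\newcommand{\Semion}{\operatorname{Semion}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\numberwithin{equation}{section}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[]{The lightest module of a rational vertex operator algebra and the classification of extremal characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

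\begin{abstract}
Grady, Lam, Tener and Yamauchi found the 15 character vectors of extremal vertex operator algebras (VOAs) with two simple modules by bounding the central charge $c$.
We prove a bound that needs neither extremality nor a restriction on the number of modules.
Every non-holomorphic strongly rational VOA has a non-vacuum simple module of weight less than $c/24+1$.
Outside two explicit families of genera the bound improves to $c/24+7/8$, and this is attained.
With two simple modules we obtain a linear bound for $c$ in terms of the Wronskian index.
With three simple modules we show that, apart from free fermions, there are at most 26 extremal character vectors.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Mathur, Mukhi and Sen \cite{MMS88}, rational chiral conformal field theories have been sorted by two integers: the number of their characters, and the number of zeros of the Wronskian of those characters.
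When both are small, modularity leaves few candidates at each central charge.
A complete classification then depends on bounding the central charge.

We work with vertex operator algebras (VOAs) that are \emph{strongly rational}, meaning simple, self-dual, of CFT type, rational and $C_2$-cofinite.
Unitarity is not assumed.
Let $V$ be such a VOA, with central charge $c$ and simple modules $M_0=V,M_1,\dots,M_{N-1}$ of lowest weights $h_j$.
We call $V$ \emph{holomorphic} if $N=1$, and we call the pair $(\Rep(V),c)$ its \emph{genus}.
Number the modules so that the characters of the first $p$ form a basis for the span of all the characters.
The \emph{Wronskian index}
\begin{equation}\label{eqn: ell}
\ell=\binom p2-6\sum_{j=0}^{p-1}\Big(h_j-\frac{c}{24}\Big)
\end{equation}
is a non-negative integer \cite{MMS88,Mas07}.
Following Tener and Wang \cite{TW17}, a non-holomorphic $V$ is \emph{extremal} if $\ell<6$.

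Grady, Lam, Tener and Yamauchi \cite{GLTY20} proved that extremal VOAs with two simple modules have exactly 15 character vectors.
The largest central charge is $33$, and belongs to a VOA with $h_1=9/4$ that they construct.
Their bound on $c$ uses the fact that the genus determines the character vector.
This fails when $\ell\ge6$, and in general when there are more modules.
We show that behind their bound lies an inequality valid for all $\ell$ and all $N\geq 2$.

\begin{maintheorem}
Let $V$ be a non-holomorphic strongly rational VOA of central charge $c$, and let $h$ be the least weight of a simple module not isomorphic to $V$.
\begin{enumerate}
\item We have $h<\frac{c}{24}+1$. More precisely,
\[
h\le \frac{c}{24}+\frac78
\]
unless one of the following holds:
\begin{enumerate}
\item[(E1)] $\Rep(V)$ has the modular data of $A_{2,1}$, $c\equiv10 \pmod{24}$, and $h=\frac c{24}+\frac{11}{12}$;
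\item[(E2)] $\Rep(V)$ has the modular data of $G_{2,1}$, $c\equiv\frac{54}5 \pmod{24}$, and $h=\frac c{24}+\frac{19}{20}$.
\end{enumerate}
The constant $\frac78$ is best possible.
\item If $V$ has two simple modules, then $-21\le c\le 4\ell+17$, except that $c=4\ell+\frac{94}{5}$ in case \textup{(E2)}.
\item If $V$ is extremal and has three simple modules, then either $V$ is the even part of an odd number of free fermions, or its character vector lies in an explicit list of 26.
\end{enumerate}
\end{maintheorem}

The three parts are proved as Theorem \ref{thm: main}, Corollary \ref{cor: two} and Theorem \ref{thm: three}.
The $c=33$ VOA of \cite{GLTY20} gives equality both in $h\le c/24+7/8$ and in $c\le4\ell+17$.
The bound cannot hold for every module, since the spinor module of $B_{r,1}$ has weight $c/8$.

We do not decide whether (E1) or (E2) occurs.
The candidate character vector with $c=34$ found in \cite{TW17} would be of type (E1), and we know of neither a construction nor an obstruction for it.
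Likewise, we do not claim that every vector in the list of part (3) is realized.

Let us compare these results with earlier ones.
For two characters, Chandra and Mukhi \cite{CM19} wrote all candidates of arbitrary Wronskian index as combinations of quasi-characters.
From the signs of the quasi-characters, Das and Mukhi \cite[\S2.4]{DM25} argued for a restriction that amounts to $h<c/24+1$ for unitary two-character theories with $6\mid\ell$.
Unitary VOAs with two simple modules and $c<25$ were classified in \cite{MR23}, and most of those with at most four simple modules and $c\le24$ in \cite{Ray24}.
For three simple modules, Tener and Wang \cite{TW17} computed the extremal candidates with unitary category and $c\le48$; solutions with $\ell=3$ were also studied in \cite{GKS23}.
Franc and Mason \cite{FM20} settled the case of three simple modules with $p=3$ and $\ell=0$, and part (3) uses their theorem.
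What is new in part (3) is completeness in all the other cases, with no assumption on $c$ or on unitarity.

For an arbitrary number of modules, the closest work is H\"ohn's conformal dual packing problem \cite{Hoh19}.
It asks for a bound on the least positive weight of a Virasoro primary vector in any module.
H\"ohn obtained sharp bounds for $c=8$ and $c=24$, and numerical bounds for some other values.
He also suggested, on the evidence of \cite{BN10}, that the dual of every even lattice of rank $n$ has minimal norm at most $n/12+O(1)$.
Part (1) gives the bound $c/24+1$ in the dual packing problem for every $c$, and proves the statement about lattices (Corollary \ref{cor: packing}).

Our method is to divide the characters by a power of $\eta$.
This keeps their coefficients non-negative and makes the expansion of Rademacher and Zuckerman \cite{RZ38} absolutely convergent.
A large weight forces a coefficient to vanish, and we show that the leading term of the expansion prevents this.
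Bounding a gap by the sign of one coefficient is an idea of Siegel \cite{Sie69} and of Mallows, Odlyzko and Sloane \cite{MOS75}.
The difficulty here is uniformity in the category, because the leading term is proportional to an entry of the $S$ matrix, which can be arbitrarily small.
We deal with it by averaging over the modules, and then using the Gauss sum of the category to show that the twists cannot all be close together.

The plan of the article is as follows.
Section \ref{sec: categories} collects facts on modular data and lists the categories of small dimension.
In Section \ref{sec: expansion} we derive the expansion, and in Section \ref{sec: vanishing} we apply it to vanishing coefficients.
Section \ref{sec: reduction} reduces the problem to small categories, Section \ref{sec: spin} treats those containing a fermion, and Section \ref{sec: main} proves parts (1) and (2).
Part (3) is proved in Section \ref{sec: three}.
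Appendix \ref{sec: data} contains the numerical data.

\section{Modular tensor categories of small dimension}\label{sec: categories}

Throughout, $V$ is a strongly rational VOA.
We write $e(x)=e^{2\pi ix}$, $q=e(\tau)$, and
\[
\alpha_j=h_j-\frac c{24},\qquad
\chi_j(\tau)=q^{\alpha_j}\sum_{n\ge0}\dim M_j(h_j+n)\,q^n .
\]
By Zhu's theorem \cite{Zhu96}, the vector $\chi=(\chi_j)$ is holomorphic on the upper half-plane and satisfies $\chi(\gamma\tau)=\rho(\gamma)\chi(\tau)$ for a representation $\rho$ of $\SL(2,\Z)$ on $\C^N$.
Put
\[
S=\rho\smat{0&-1\\1&0},\qquad T=\rho\smat{1&1\\0&1}=\operatorname{diag}\big(e(\alpha_j)\big).
\]
The category $\Rep(V)$ is modular with twists $e(h_j)$, and $S$ is its normalized $S$ matrix up to sign (\cite{Hua08}, \cite[Thm.~3.10]{DLN15}).
In particular $S$ is symmetric and unitary, so $\rho$ is unitary.
The numbers $d_j=S_{j0}/S_{00}$ are the dimensions of the simple objects; they are non-zero and define a character of the fusion ring.
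See \cite{ENO05,EGNO15} for these facts.
The $(0,0)$ entry of the relation $STS=T^{-1}ST^{-1}$ is the Gauss sum identity
\begin{equation}\label{eqn: gauss}
\sum_j S_{j0}^2\,e(\alpha_j)=S_{00}\,e(-2\alpha_0).
\end{equation}

The next lemma is standard.

\begin{lemma}\label{lem: positive}
If $\alpha_o<\alpha_j$ for all $j\ne o$, then $S_{jo}\ge0$ for all $j$.
If this holds with $o=0$, then the $d_j$ are the Frobenius--Perron dimensions, and $S_{j0}\ge S_{00}=D^{-1/2}$, where $D=\sum_jd_j^2$.
\end{lemma}

\begin{proof}
We have $S_{jo}=\lim_{y\to\infty}\chi_j(i/y)/\chi_o(iy)\ge0$.
If $o=0$, then $(d_j)$ is a positive character of the fusion ring.
Hence it is the Frobenius--Perron character, and $d_j\ge1$.
The columns of $S$ have length one, so $S_{00}=D^{-1/2}$.
\end{proof}

The modular data of ranks two and three are listed in \cite[\S3]{RSW09}.
In rank two the fusion rules are those of $\Z/2$ or Fibonacci.
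In rank three they are those of $\Z/3$, Ising, or $(A_1,5)_{1/2}$.

We say that $\Rep(V)$ is of \emph{spin type} if its dimensions are positive, $D=4$, and there is an index $\psi$ with
\[
h_\psi\equiv\tfrac12 \pmod 1,\qquad S_{00}=S_{0\psi}=S_{\psi\psi}=\tfrac12,
\]
such that each index $\sigma\ne0,\psi$ satisfies $S_{\psi\sigma}=-S_{0\sigma}$ and $h_\sigma\equiv c/8 \pmod 1$.

\begin{lemma}\label{lem: small}
Suppose that $h_j>0$ for all $j\ne0$ and that $1<D<5.2$.
Then $\Rep(V)$ is of spin type or has the modular data of a row of Table \ref{tab: small}.
\end{lemma}

\begin{table}[ht]
\renewcommand*{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
\# & Name & $c$ mod $8$ & $h_j$ mod $1$ $(j\neq0)$ & $\alpha_j$ mod $\frac13$ $(j\ne0)$\\
\hline
1 & $\Semion$ & $1$ & $\frac14$ & $\frac5{24}$\\
2 & $\overline{\Semion}$ & $7$ & $\frac34$ & $\frac18$\\
3 & $\Fib=\Rep(G_{2,1})$ & $\frac{14}5$ & $\frac25$ & $\frac{17}{60}$\\
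4 & $\overline{\Fib}$ & $\frac{26}5$ & $\frac35$ & $\frac1{20}$\\
5 & $\Rep(A_{2,1})$ & $2$ & $\frac13$ & $\frac14$\\
6 & $\Rep(E_{6,1})$ & $6$ & $\frac23$ & $\frac1{12}$\\
7 & $\Semion\boxtimes\overline{\Semion}$ & $0$ & $0,\ \frac14,\ \frac34$ & $0,\ \frac14,\ \frac1{12}$\\
8 & $(\Z/5,\ x^2/5)$ & $0$ & $\frac15,\ \frac45$ & $\frac15,\ \frac2{15}$\\
9 & $(\Z/5,\ 2x^2/5)$ & $4$ & $\frac25,\ \frac35$ & $\frac7{30},\ \frac1{10}$\\
\hline
\end{tabular}
\smallskip
\caption{Modular data with positive dimensions and $1<D<5.2$, other than spin type}
\label{tab: small}
\end{table}

\begin{proof}
The dimensions are positive by Lemma \ref{lem: positive}.
Equation \eqref{eqn: gauss} reads $\sum_jd_j^2e(h_j)=\sqrt D\,e(c/8)$, so it determines $c$ mod $8$.
In ranks two and three, \cite{RSW09} gives rows 1--6 and the Ising categories, which are of spin type.
The fusion rules of $(A_1,5)_{1/2}$ have $D>9$.

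Let the rank be at least four, and suppose that a simple object $X$ is not invertible.
A Frobenius--Perron dimension less than $2$ has the form $2\cos(\pi/m)$ with $m$ an integer.
So $D<5.2$ forces $X$ to have dimension $\sqrt2$, and forces the other simple objects to be three invertible ones.
Then $X\otimes X^*=1\oplus g$ with $g$ invertible.
The stabilizer $\{1,g\}$ of $X$ is a subgroup of order two in a group of order three, which is absurd.

Hence the category is pointed, and $h_j$ mod $1$ is a non-degenerate quadratic form on a group of order $4$ or $5$.
Order $5$ gives rows 8 and 9.
On $\Z/4$ the form is $ux^2/8$ with $u$ odd.
On $(\Z/2)^2$ its values at the non-zero elements are $(0,\frac14,\frac34)$ or $(\frac12,\frac u4,\frac u4)$ with $u\in\Z$.
The triple $(0,\frac14,\frac34)$ is row 7, and all the other forms of order $4$ are of spin type.
\end{proof}

\section{Characters of non-holomorphic VOAs}\label{sec: characters}

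\subsection{Characters and Rademacher expansions}\label{sec: expansion}

Fix a real number $t>0$ and put $\kappa=2+12t$.
Let $\eta^{-24t}=q^{-t}\prod_{n\ge1}(1-q^n)^{-24t}$, and write
\[
F_j=\eta^{-24t}\chi_j=\sum_{x\in\alpha_j-t+\Z}f_j(x)\,q^x .
\]
All the $f_j(x)$ are non-negative, and $f_j(x)=0$ for $x<\alpha_j-t$.
For $n>0$ with $-n\in\alpha_j-t+\Z$, set
\[
w_j(n)=\frac{(2\pi)^\kappa}{\Gamma(\kappa)}\,n^{\kappa-1}f_j(-n)\ \ge0 .
\]
Only finitely many of these numbers are non-zero, and $w_j=0$ if $\alpha_j\ge t$.

We use the normalized Bessel function
\[
B(x)=\sum_{r\ge0}\frac{\Gamma(\kappa)\,(4\pi^2x)^r}{r!\,\Gamma(\kappa+r)}
=\int_{-1}^1e^{4\pi u\sqrt x}\,d\lambda(u)\qquad(x\ge0).
\]
The second expression is Poisson's integral, in which $\lambda$ is the probability measure proportional to $(1-u^2)^{\kappa-3/2}du$.
The function $B$ is increasing and $B(0)=1$.
The Cauchy--Schwarz inequality applied to the integral gives
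\begin{equation}\label{eqn: bessel}
B(x/4)^2\le B(x).
\end{equation}

For coprime integers $0\le d<k$, choose $\gamma_{k,d}\in\SL(2,\Z)$ with bottom row $(k,d)$, taking $\gamma_{1,0}=\smat{0&-1\\1&0}$.
The following is a vector-valued form of the expansion in \cite{RZ38}.
We include a proof to fix the phase of the first term.

\begin{lemma}\label{lem: expansion}
Let $\mu\ge0$ with $\mu\equiv\alpha_j-t\pmod1$. Then
\begin{equation}\label{eqn: expansion}
f_j(\mu)=\sum_{l}\sum_{n>0}w_l(n)\Big(S_{jl}B(\mu n)
+\sum_{k\ge2}\sum_{d}k^{-\kappa}\,\xi\,\rho(\gamma_{k,d})_{jl}\,B(\mu n/k^2)\Big).
\end{equation}
Here $d$ runs over the integers $0\le d<k$ prime to $k$, and $\xi$ is a number of modulus one which may depend on all the indices.
\end{lemma}

\begin{proof}
The function $\phi(\tau)=F_j(\tau)e(-\mu\tau)$ has period one.
For $\gamma=\smat{a&b\\k&d}$ with $k\ge1$, the transformation law of $\eta$ gives
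\[
F(\gamma\tau)=u_\gamma\,\big(-i(k\tau+d)\big)^{-12t}\rho(\gamma)F(\tau),\qquad |u_\gamma|=1 .
\]
Setting $\tau=i$ shows that $u_{\gamma_{1,0}}=1$.
Let $\Gamma_\infty$ be the stabilizer of $\infty$.
Since $\rho$ is unitary and $\kappa>2$, the series
\[
P(\tau)=\sum_{\gamma\in\Gamma_\infty\backslash\SL(2,\Z)}\phi(\gamma\tau)\,(k\tau+d)^{-2}
\]
converges absolutely and locally uniformly.
The holomorphic differential $P(\tau)d\tau$ is invariant.
Its periods define a homomorphism $\SL(2,\Z)\to\C$, which must be zero.
Integrating from $i$ to $i+1$ and unfolding, we get
\begin{equation}\label{eqn: unfolded}
0=f_j(\mu)+\sum_{k\ge1}\sum_d\int_{\R+i}\phi(\gamma_{k,d}\tau)\,(k\tau+d)^{-2}\,d\tau .
\end{equation}

Let $\gamma=\gamma_{k,d}$ and substitute $z=-i(\tau+d/k)$.
Then $k\tau+d=ikz$ and $\gamma\tau=a/k+i/(k^2z)$.
The Fourier series of $F$ converges absolutely and uniformly on the line of integration, so the integral equals
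\[
-u_\gamma\, e(-\mu a/k)\,k^{-\kappa}\sum_l\rho(\gamma)_{jl}\sum_xf_l(x)\,e(-xd/k)\cdot
\frac1i\int_{1-i\infty}^{1+i\infty}z^{-\kappa}e^{2\pi\mu/(k^2z)}e^{-2\pi xz}\,dz .
\]
For $s>1$, the integral $\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}z^{-s}e^{vz}dz$ is $v^{s-1}/\Gamma(s)$ if $v>0$, and is $0$ if $v\le0$.
Expand $e^{2\pi\mu/(k^2z)}$ in powers of $1/z$.
The last factor in the display then vanishes for $x\ge0$, and for $x=-n<0$ it equals $(2\pi)^\kappa n^{\kappa-1}B(\mu n/k^2)/\Gamma(\kappa)$.
Substituting in \eqref{eqn: unfolded} gives \eqref{eqn: expansion}.
\end{proof}

If all the $w_l(n)$ were zero, then $F$ would have no negative powers of $q$, and \eqref{eqn: expansion} would give $F=0$.
So some $w_l(n)$ is positive.
As $t>0$ is arbitrary, we recover the known inequality
\begin{equation}\label{eqn: pole}
\min_j\alpha_j\le0 .
\end{equation}

\subsection{Vanishing coefficients}\label{sec: vanishing}

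The terms of \eqref{eqn: expansion} with $k\ge2$ are controlled by
\[
\eps(t)=\sum_{k\ge2}\sum_dk^{-\kappa}=\frac{\zeta(1+12t)}{\zeta(2+12t)}-1 .
\]
This function is decreasing, and Table \ref{tab: zeta} gives
\begin{equation}\label{eqn: eps}
\eps(\tfrac1{20})<0.76,\qquad \eps(\tfrac1{12})<0.369,\qquad
\eps(\tfrac2{21})<0.31,\qquad \eps(\tfrac16)<0.111 .
\end{equation}

\begin{lemma}\label{lem: single}
Let $t>0$ with $t\equiv\alpha_j\pmod1$.
Suppose that $S_{jl}$ is real and greater than $\eps(t)$ for every $l\ne j$ with $\alpha_l<t$.
Then $\alpha_j\le t$.
\end{lemma}

\begin{proof}
If $\alpha_j>t$, then $f_j(0)=0$ and $w_j=0$.
The real part of \eqref{eqn: expansion} with $\mu=0$ gives
$0\ge\sum_{l,n}w_l(n)\big(S_{jl}-\eps(t)\big)>0$, a contradiction.
\end{proof}

When the entries of $S$ are small, this lemma applies only for large $t$.
The next one is uniform in the category.

\begin{lemma}\label{lem: mass}
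Let $t>0$, and suppose that $\alpha_l\ge t$ for all $l\ne0$.
Let $J$ be a set of indices such that for each $j\in J$ the interval $[t,\alpha_j)$ contains a number congruent to $\alpha_j$ mod $1$.
Then
\[
\sum_{j\in J}S_{j0}^2\le\eps(t)^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eqn: pole} we have $\alpha_0\le0$, so the $S_{j0}$ are positive by Lemma \ref{lem: positive}.
Only $l=0$ contributes to \eqref{eqn: expansion}.
For each $j\in J$ choose $\mu_j\equiv\alpha_j-t \pmod 1$ with $0\le\mu_j<\alpha_j-t$, so that $f_j(\mu_j)=0$.
Put
\[
A(n)=\sum_{j\in J}S_{j0}^2\,B(\mu_jn).
\]
The column of $\rho(\gamma_{k,d})$ indexed by $0$ is a unit vector.
Hence for $k\ge2$, the Cauchy--Schwarz inequality and \eqref{eqn: bessel} give
\[
\sum_{j\in J}S_{j0}\,|\rho(\gamma_{k,d})_{j0}|\,B(\mu_jn/k^2)
\le\Big(\sum_{j\in J}S_{j0}^2\,B(\mu_jn/4)^2\Big)^{1/2}\le A(n)^{1/2}.
\]
Multiply the expansion of $f_j(\mu_j)$ by $S_{j0}$, sum over $J$, and take real parts.
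We obtain
\[
0\ge\sum_{n>0}w_0(n)\Big(A(n)-\eps(t)A(n)^{1/2}\Big).
\]
The $w_0(n)$ are non-negative and not all zero, so $A(n)\le\eps(t)^2$ for some $n$.
The lemma follows because $B\ge1$.
\end{proof}

\subsection{Reduction to small dimension}\label{sec: reduction}

In this subsection and the next we assume that
\begin{equation}\label{eqn: heavy}
N\ge2\qquad\text{and}\qquad\alpha_j>\tfrac78\ \text{ for all }j\ne0 .
\end{equation}
By \eqref{eqn: pole} we then have $c\ge0$, and Lemma \ref{lem: positive} applies with $o=0$.

\begin{lemma}\label{lem: reduction}
Assume \eqref{eqn: heavy}.
Then $D<5.2$, and $\alpha_j\in(-\frac18,\frac1{12})+\Z$ for every $j\ne0$.
\end{lemma}

\begin{proof}
Write $s=S_{00}$.
For $0<t\le\frac16$, let $J(t)$ be the set of $j\ne0$ for which the fractional part of $\alpha_j$ lies in $[t,\frac78]$, and let $m(t)=\sum_{j\in J(t)}S_{j0}^2$.
By \eqref{eqn: heavy}, such a fractional part is less than $\alpha_j$.
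So Lemma \ref{lem: mass} gives $m(t)\le\eps(t)^2$.
Since $S_{j0}\ge s$, it follows that
\begin{equation}\label{eqn: empty}
s>\eps(t)\quad\Longrightarrow\quad J(t)=\emptyset .
\end{equation}

If $j\ne0$ and $j\notin J(t)$, then $\alpha_j\in(-\frac18,t)+\Z$.
So $e(\alpha_j)$ lies on a fixed arc of half-angle $\pi(t+\frac18)$.
Put $g(t)=\cos\big(\pi(t+\frac18)\big)$.
Using \eqref{eqn: gauss} and then projecting onto the midpoint of the arc, we find
\begin{equation}\label{eqn: arc}
s+s^2\ \ge\ \Big|\sum_{j\ne0}S_{j0}^2\,e(\alpha_j)\Big|\ \ge\ g(t)\big(1-s^2-m(t)\big)-m(t).
\end{equation}
When $J(t)$ is empty, this says that $s\ge g(t)/(1+g(t))$.

Take first $t=\frac16$, for which $g(t)>0.608$ and $m(t)<0.0124$.
If $s\le0.111$, the left side of \eqref{eqn: arc} is less than $0.13$ and the right side is greater than $0.5$.
Therefore $s>0.111$, and $J(\frac16)$ is empty by \eqref{eqn: empty}.
This improves the estimate to
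\[
s>\frac{0.608}{1.608}>0.378>\eps(\tfrac1{12}).
\]
So $J(\frac1{12})$ is empty as well, which is the second assertion.
Finally $g(\frac1{12})>0.793$, whence $s>0.793/1.793>0.442$ and $D=s^{-2}<5.2$.
\end{proof}

\subsection{Categories of spin type}\label{sec: spin}

For spin type, the fractional parts of the $\alpha_j$ may be too small for Lemma \ref{lem: single}.
We use a residue computation on the theta group instead.
Similar computations appear in the shadow bounds of Rains and Sloane \cite{RS98} and of H\"ohn \cite{Hoh08}.

\begin{lemma}\label{lem: spin}
Assume \eqref{eqn: heavy}. Then $\Rep(V)$ is not of spin type.
\end{lemma}

\begin{proof}
Suppose that it is.
Then $\alpha_\psi\equiv\frac12-\frac c{24}$ and $\alpha_\sigma\equiv\frac c{12}\pmod1$, and $2c$ is an integer in all the spin type categories found in Lemma \ref{lem: small}.
Apply Lemma \ref{lem: reduction}.
The condition on $\alpha_\psi$ places $c$ mod $24$ in $(10,15)$, and the condition on $\alpha_\sigma$ then places it in $(\frac{21}2,13)$.
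As $c\ge0$, we can write
\[
\frac c{24}+\frac\nu{48}=K+\frac12,\qquad \nu\in\{-1,0,1,2\},\quad K\in\Z_{\ge0}.
\]

Let $Z=\chi_0+\chi_\psi$.
The definition of spin type gives
\[
Z(-1/\tau)=Z(\tau),\qquad Z(\tau+2)=e(-\tfrac c{12})Z(\tau),\qquad
Z(1-1/\tau)=2e(-\tfrac c{24})\sum_\sigma S_{0\sigma}\chi_\sigma(\tau).
\]
Weber's function $\ff=q^{-1/48}\prod_{n\ge1}(1+q^{n-1/2})$ has no zeros and satisfies
\[
\ff(-1/\tau)=\ff(\tau),\qquad \ff(\tau+2)=e(-\tfrac1{24})\ff(\tau),\qquad
\ff(1-1/\tau)=\sqrt2\,e(-\tfrac1{48})\,q^{1/24}\prod_{n\ge1}(1+q^n).
\]
So the holomorphic differential $Z\,\ff^{\nu-1}d\ff$ is invariant under the theta group, which is generated by $\tau\mapsto-1/\tau$ and $\tau\mapsto\tau+2$.
This group has two cusps, $\infty$ and $1$.
The pullback of the differential by $\tau\mapsto1-1/\tau$ is $O(q^{7/8+\nu/24})\,d\tau$, so its residue at $1$ is zero.
Hence its residue at $\infty$ is zero too.

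Write
\[
\ff^{\nu-1}\,q\frac{d\ff}{dq}=q^{-\nu/48}\sum_{r\ge0}b_r\,q^{r/2}.
\]
Since $\alpha_\psi>\nu/48$, the character $\chi_\psi$ does not contribute to the residue at $\infty$.
We conclude that
\begin{equation}\label{eqn: residue}
\sum_{n=0}^K b_{2(K-n)+1}\,\dim V(n)=0 .
\end{equation}

Let $r$ be odd, and let $Q(x)=\prod_{n\ge1}(1+x^{2n-1})$.
For $\nu\ne0$, the number $b_r$ is $\frac r2-\frac\nu{48}$ times the coefficient of $x^r$ in $Q^\nu/\nu$.
That coefficient is clearly positive for $\nu=1,2$.
For $\nu=-1$ it is the number of partitions of $r$ into odd parts.
For $\nu=0$, the number $b_r$ is $\frac r2$ times the coefficient of $x^r$ in $\log Q$, and that coefficient is $\sum_{d\mid r}1/d$.
So $b_r>0$ in every case.
This contradicts \eqref{eqn: residue}, because $\dim V(0)=1$.
\end{proof}

\subsection{Main result}\label{sec: main}

\begin{theorem}\label{thm: main}
Let $V$ be a non-holomorphic strongly rational VOA.
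Then $h_j\le\frac c{24}+\frac78$ for some $j\ne0$, or one of \textup{(E1)}, \textup{(E2)} holds.
The statement becomes false if $\frac78$ is replaced by a smaller number.
\end{theorem}

\begin{proof}
Assume \eqref{eqn: heavy}.
By Lemmas \ref{lem: small}, \ref{lem: reduction} and \ref{lem: spin}, the modular data of $V$ appear in Table \ref{tab: small}.
Moreover $\alpha_j\in(-\frac18,\frac1{12})+\Z$ for $j\ne0$.
In particular, no such $\alpha_j$ is congruent mod $\frac13$ to a number in $[\frac1{12},\frac5{24}]$.
The last column of the table now leaves only rows 3, 4 and 5.
In these rows the fractional part $t$ of $\alpha_j$, for $j\neq 0$, must be $\frac{19}{20}$, $\frac1{20}$ and $\frac{11}{12}$ respectively.

In rows 3 and 4 we have $S_{10}=\big((5+\sqrt5)/10\big)^{1/2}>0.85$, and in row 5 we have $S_{j0}=1/\sqrt3$.
By \eqref{eqn: eps}, $S_{j0}>\eps(t)$ in all three rows.
The only index $l$ with $\alpha_l<t$ is $0$, so Lemma \ref{lem: single} gives $\alpha_j\le t$.
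In row 4 this contradicts \eqref{eqn: heavy}.
In rows 3 and 5 it gives $\alpha_j=t$.
The value of $h_j$ mod $1$ then determines $c$ mod $24$, and we arrive at (E2) and (E1) respectively.

For the last assertion, take the VOA of \cite[Thm.~4.1]{GLTY20}.
It has genus $(\Semion,33)$, and $h_1=\frac94=\frac{33}{24}+\frac78$.
\end{proof}

\begin{corollary}\label{cor: two}
Let $V$ be a strongly rational VOA with exactly two simple modules.
Then $-21\le c\le4\ell+17$, or else \textup{(E2)} holds and $c=4\ell+\frac{94}5$.
In particular, each value of $\ell$ occurs in only finitely many genera of rank two.
\end{corollary}

\begin{proof}
When $p=2$, equation \eqref{eqn: ell} reads
\begin{equation}\label{eqn: two characters}
c=4\ell-4+24\alpha_1 .
\end{equation}
So the upper bound and the exceptional value follow from Theorem \ref{thm: main}.

For the lower bound we may assume that $\alpha_0>0$.
Then $\alpha_1\le0$ by \eqref{eqn: pole}, and $S_{01},S_{11}\ge0$ by Lemma \ref{lem: positive}.
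By the list of rank two modular data \cite[Table 1]{GLTY20}, we have $S_{01}>0.52$, and $c$ is congruent mod $8$ to $-3$, $-5$, $-\frac{22}5$ or $-\frac{18}5$.
Thus $\alpha_0$ is congruent mod $\frac13$ to $\frac18$, $\frac5{24}$, $\frac{11}{60}$ or $\frac3{20}$, and its fractional part $t$ lies in $[\frac18,\frac78]$.
As $\eps(t)<0.369$, Lemma \ref{lem: single} gives $\alpha_0\le\frac78$, that is, $c\ge-21$.
\end{proof}

We also record the consequence for the dual packing problems of \cite{Hoh19}.
There $\mu_V^*$ denotes the least weight of a Virasoro highest weight vector, other than the vacuum, in any simple $V$-module.

\begin{corollary}\label{cor: packing}
\textup{(1)} If $V$ is strongly rational and unitary in the sense of \cite{Hoh19}, with $c>0$, then $\mu_V^*\le\frac c{24}+1$.
Equality is possible only for holomorphic $V$.

\textup{(2)} If $L$ is a positive definite even lattice of rank $n$ with $L^*\ne L$, then some $x\in L^*\setminus L$ has $(x,x)\le\frac n{12}+\frac{11}6$.
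Hence the dual of every positive definite even lattice of rank $n$ has minimal norm at most $\frac n{12}+2$.
\end{corollary}

\begin{proof}
Lowest weight vectors of a module are Virasoro highest weight vectors.
So (1) follows from Theorem \ref{thm: main}, together with the bound $\lfloor c/24\rfloor+1$ for holomorphic VOAs \cite{Hoh95}.

The lattice VOA $V_L$ is strongly rational with $c=n$.
Its simple modules correspond to the cosets in $L^*/L$, and the weight of each is half the minimal norm of the coset \cite{Don93,DLM97}.
Its category is pointed, so (E2) does not occur, and Theorem \ref{thm: main} gives the first claim of (2).
Even unimodular lattices have minimal norm at most $2\lfloor n/24\rfloor+2$ by \cite{Sie69,MOS75}.
\end{proof}

\section{Extremal VOAs with three simple modules}\label{sec: three}

We use the following theorem of Franc and Mason.
A monic modular differential equation of order three is one of the form $(\mathcal D^3+aE_4\mathcal D+bE_6)u=0$, where $\mathcal D$ is the modular derivative and $a,b\in\C$.

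\begin{theorem}[{\cite[Thm.~1]{FM20}}]\label{thm: FM}
Let $V$ be a strongly rational VOA with exactly three simple modules.
Suppose that their characters form a fundamental system of a monic modular differential equation with irreducible monodromy.
Then $V$ is isomorphic to $\operatorname{Vir}(c_{3,4})$, $A_{1,2}$, $B_{r,1}$ with $r\ge2$, or $\operatorname{Vir}(c_{2,7})$, or its character vector is one of the eleven in the $U$-series of \cite{FM20}.
\end{theorem}

The VOAs $\operatorname{Vir}(c_{3,4})$, $A_{1,2}$ and $B_{r,1}$ are the even parts of $1$, $3$ and $2r+1$ free fermions.
The other cases account for twelve character vectors.
Part (3) of the Main Theorem therefore follows from the next result.

\begin{theorem}\label{thm: three}
Let $V$ be an extremal strongly rational VOA with exactly three simple modules.
Then one of the following holds.
\begin{enumerate}
\item $V$ is as in the conclusion of Theorem \ref{thm: FM}.
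\item The fusion rules are those of $\Z/3$, and $c\in\{2,6,10,14,18,22,34\}$.
\item The fusion rules are those of $(A_1,5)_{1/2}$, and $7c\in\{48,64,104,120,160,176,216\}$.
\end{enumerate}
In \textup{(2)} and \textup{(3)} the weights are those of Tables \ref{tab: Z3} and \ref{tab: seven}, and $c$ determines the character vector.
\end{theorem}

Two facts from \cite{Mas07} will be applied to vector-valued modular functions other than $\chi$.
Suppose that such a function has $p$ linearly independent components with leading exponents $\beta_j$.
Then $\binom p2-6\sum_j\beta_j\ge0$.
If equality holds, the components form a fundamental system of a monic modular differential equation.

\begin{lemma}\label{lem: self-dual}
Suppose that $V$ has three simple modules, all self-dual.
Then $\rho$ is an irreducible representation of $\PSL(2,\Z)$, the eigenvalues of $ST$ are the three cube roots of unity, and $3\mid\ell$.
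If $\ell\equiv3\pmod6$, then $S$ has eigenvalues $1,-1,-1$, the fusion rules are those of $(A_1,5)_{1/2}$ with positive dimensions, and
\[
0<h_j<\frac c{24}+1\qquad(j=1,2).
\]
In that case, with $d_1<d_2$, the pair $21(\alpha_1,\alpha_2)$ is congruent mod $21$ to one of
\begin{equation}\label{eqn: residues}
(18,9),\quad(4,16),\quad(11,2),\quad(3,12),\quad(17,5),\quad(10,19).
\end{equation}
\end{lemma}

\begin{proof}
By \cite{RSW09}, the fusion rules are those of Ising or $(A_1,5)_{1/2}$, and the three twists are distinct.
Since no $S_{j0}$ vanishes, $\rho$ is irreducible, and $p=3$.
Self-duality gives $S^2=(ST)^3=1$, and $S$ is real.
The matrix $S$ has a two-dimensional eigenspace.
If $ST$ had a repeated eigenvalue, the two matrices would share an eigenvector.
So the eigenvalues of $ST$ are distinct, and $\det ST=1$.
Consequently
\[
\det S=\det T=e(\tfrac12-\tfrac\ell6),
\]
which shows that $3\mid\ell$.

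Let $\ell\equiv3\pmod6$.
Then $\det S=1$, so $S$ has eigenvalues $1,-1,-1$.
It fixes the vector $\chi(i)$, whose entries are positive.
Hence $S=2vv^{\mathsf T}-1$ for a positive unit vector $v$, and all off-diagonal entries of $S$ are positive.
This excludes the Ising fusion rules, for which $S_{\psi\sigma}=-S_{0\sigma}$.

The characters of the fusion ring of $(A_1,5)_{1/2}$ are $(1,x,x^2-1)$, where $x=2\cos(k\pi/7)$ and $k=1,3,5$.
The numbers $x$ and $x^2-1$ have the same sign only for $k=1$.
So the dimensions and $S_{00}$ are positive.
By \cite{RSW09}, with $x=2\cos(\pi/7)$,
\[
S=D^{-1/2}\begin{pmatrix}1&x&x^2-1\\x&1-x^2&1\\x^2-1&1&-x\end{pmatrix},\qquad D^{-1/2}>0.327,
\]
and $(h_1,h_2,c/8)\equiv\pm(\frac17,\frac57,\frac67)\pmod1$.
This gives \eqref{eqn: residues}.

Since $S_{11}$ and $S_{22}$ are negative, Lemma \ref{lem: positive} shows that $\alpha_0$ is the least exponent.
So $h_1,h_2>0$.
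By \eqref{eqn: residues}, the fractional parts of $\alpha_1$ and $\alpha_2$ are at least $\frac2{21}$.
All off-diagonal entries of $S$ exceed $\eps(\frac2{21})$, so Lemma \ref{lem: single} gives $\alpha_1,\alpha_2<1$.
\end{proof}

\begin{lemma}\label{lem: weight one}
In the situation of Lemma \ref{lem: self-dual}, if $\ell=3$ then
\[
\dim V(1)=4+(28-c)\left(1+\frac{8(h_1-h_2)^2-2}{(h_1-1)(h_2-1)}\right).
\]
\end{lemma}

\begin{proof}
Put $\beta_j=\alpha_j+\frac16$ and $\theta=q\,\frac d{dq}$.
We have $\sum_j\alpha_j=0$, and all $\alpha_j$ lie in $\frac1{21}\Z$.
So $\sum_j\beta_j=\frac12$, and no $\beta_j$ is an integer.
Define $\Phi_j\in q^{\beta_j}\C[[q]]$ by $\theta\Phi_j=\eta^4\chi_j$.

We first show that $\Phi$ is a vector-valued modular function.
The form $\eta^4\chi$ has weight two for a twist $\rho'$ of $\rho$ by a character, and $\rho'\smat{0&-1\\1&0}=-S$.
Thus $\Phi(\gamma\tau)=\rho'(\gamma)\Phi(\tau)+v_\gamma$ for constant vectors $v_\gamma$.
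This formula defines an affine action of $\PSL(2,\Z)$ on $\C^3$.
By Lemma \ref{lem: self-dual}, the generator of order two fixes an affine plane, and the generator of order three fixes an affine line.
These are not parallel, since $\rho'$ is irreducible.
So the action has a fixed point.
The element $\smat{1&1\\0&1}$ acts linearly and without the eigenvalue $1$.
Hence the fixed point is the origin, and every $v_\gamma$ is zero.

As $\sum_j\beta_j=\frac12$, the $\Phi_j$ satisfy a monic modular differential equation.
Let $\sigma_2,\sigma_3$ be the second and third elementary symmetric functions of the $\beta_j$.
The indicial equation determines $a$ and $b$, and the operator is
\begin{multline*}
\theta^3-\tfrac12E_2\theta^2+\big(\tfrac1{18}E_2^2-\tfrac16(\theta E_2)+aE_4\big)\theta+bE_6\\
=\prod_j(\theta-\beta_j)+q\big(12\theta^2+(240\sigma_2-12)\theta+504\sigma_3\big)+O(q^2).
\end{multline*}
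Apply it to
\[
\Phi_0=\frac{q^{\beta_0}}{\beta_0}+\big(\dim V(1)-4\big)\frac{q^{\beta_0+1}}{\beta_0+1}+\cdots .
\]
The coefficient of $q^{\beta_0+1}$ gives
\[
\dim V(1)-4=-\frac{12(\beta_0+1)\,(\beta_0-1+20\sigma_2+42\beta_1\beta_2)}{(h_1-1)(h_2-1)} .
\]
Now substitute $\beta_0=\frac16-\frac c{24}$, $\beta_j=\beta_0+h_j$ and $c=8(h_1+h_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: three}]
Suppose first that all the modules are self-dual.
By Lemma \ref{lem: self-dual}, $\ell$ is $0$ or $3$.
If $\ell=0$, then Theorem \ref{thm: FM} applies.
If $\ell=3$, then $\alpha_0=-\alpha_1-\alpha_2$, and the inequalities of Lemma \ref{lem: self-dual} become
\[
\alpha_1,\alpha_2<1,\qquad 2\alpha_1+\alpha_2>0,\qquad\alpha_1+2\alpha_2>0 .
\]
The solutions $21(\alpha_1,\alpha_2)$ in the permitted classes are the six pairs \eqref{eqn: residues}, together with $(-3,9)$ and $(10,-2)$.
They are displayed in Table \ref{tab: seven}.
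For $(10,19)$, Lemma \ref{lem: weight one} gives $\dim V(1)=\frac43$, which is impossible.
The other seven make up case (3).

Otherwise the fusion rules are those of $\Z/3$.
Then $\chi_1=\chi_2$, $p=2$, and $h_1\equiv\pm\frac13\pmod1$.
If $h_1$ were negative, then as $y\to\infty$ the positive ratios $\chi_0(i/y)/\chi_1(iy)$ and $\chi_1(i/y)/\chi_1(iy)$ would tend to $2S_{00}$ and $-S_{00}$, which have opposite signs.
So $h_1>0$.
Thus $c\ge0$ by \eqref{eqn: pole}, and $V$ belongs to row 5 or row 6 of Table \ref{tab: small}.
Theorem \ref{thm: main} and \eqref{eqn: two characters} give $c\le4\ell+18\le38$.
For each $c\equiv2\pmod4$, extremality determines $h_1$ and $\ell$.
The values $c=26,30,38$ have $\ell=0,0,4$ and violate the inequality.
The remaining values make up case (2).

It remains to prove that $c$ determines the characters, and we argue as is usual for extremal characters (compare \cite[Thm.~3.1]{TW17}).
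In each of cases (2) and (3), $c$ determines the exponents and the $p$-dimensional representation on the characters, which is irreducible.
Suppose that two character vectors with the same $c$ have a non-zero difference.
By irreducibility, its $p$ components are linearly independent.
Its vacuum component is $O(q^{\alpha_0+1})$ and the others are $O(q^{\alpha_j})$.
Its Wronskian index is therefore at most $\ell-6<0$, which is impossible.
\end{proof}

\appendix

\section{Data}\label{sec: data}

Table \ref{tab: zeta} gives the values of the zeta function used in \eqref{eqn: eps}.
Tables \ref{tab: Z3} and \ref{tab: seven} give the candidates in cases (2) and (3) of Theorem \ref{thm: three}.
All of these have $c\le48$, so they fall in the range where \cite{TW17} computes $q$-expansions.

\begin{table}[ht]
\renewcommand*{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
$t$ & $\frac1{20}$ & $\frac1{12}$ & $\frac2{21}$ & $\frac16$\\
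\hline
$\zeta(1+12t)$ & $2.285\ldots$ & $1.6449\ldots$ & $1.528\ldots$ & $1.2020\ldots$\\
$\zeta(2+12t)$ & $1.305\ldots$ & $1.2020\ldots$ & $1.176\ldots$ & $1.0823\ldots$\\
\hline
\end{tabular}
\smallskip
\caption{Values used to estimate $\eps(t)$}
\label{tab: zeta}
\end{table}

\begin{table}[ht]
\renewcommand*{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$c$ & $2$ & $6$ & $10$ & $14$ & $18$ & $22$ & $34$\\
\hline
$h_1=h_2$ & $\frac13$ & $\frac23$ & $\frac13$ & $\frac23$ & $\frac43$ & $\frac53$ & $\frac73$\\
$\ell$ & $0$ & $0$ & $4$ & $4$ & $2$ & $2$ & $4$\\
\hline
\end{tabular}
\smallskip
\caption{Extremal candidates with $\Z/3$ fusion rules}
\label{tab: Z3}
\end{table}

\begin{table}[ht]
\renewcommand*{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
$21(\alpha_1,\alpha_2)$ & $7c$ & $7(h_1,h_2)$ & $\dim V(1)$\\
\hline
$(-3,9)$ & $48$ & $(1,5)$ & $78$\\
$(10,-2)$ & $64$ & $(6,2)$ & $136$\\
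$(11,2)$ & $104$ & $(8,5)$ & $188$\\
$(3,12)$ & $120$ & $(6,9)$ & $156$\\
$(4,16)$ & $160$ & $(8,12)$ & $40$\\
$(17,5)$ & $176$ & $(13,9)$ & $14$\\
$(18,9)$ & $216$ & $(15,12)$ & $3$\\
\hline
$(10,19)$ & $232$ & $(13,16)$ & $4/3$ (excluded)\\
\hline
\end{tabular}
\smallskip
\caption{Extremal candidates with $\ell=3$; the last column comes from Lemma \ref{lem: weight one}}
\label{tab: seven}
\end{table}

\clearpage

\end{document}
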